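\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{defin}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\overline{D}}
\DeclareMathOperator{\dist}{dist}

\title{On six-colorings of the plane and arcs of unit circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Hadwiger--Nelson problem for colorings whose classes have the Baire property. These include all Borel and all map-type colorings. Sokolov and Voronov proved that a locally finite map needs 7 colors if each boundary meets each unit circle in a finite set and every trichromatic vertex has degree 3. We show that every proper 6-coloring with the Baire property has a point where at least four colors meet, and an arc of the unit circle about this point along which two of these colors meet. Hence 7 colors are needed for every cubic map, whatever its boundaries, and for every coloring with no unit arcs in the boundaries of its classes, with no other regularity assumption. We also prove that if six closed sets cover the plane, then one of them contains an arc of a unit circle together with its center. The results hold for all strictly convex norms. The case of completely arbitrary maps remains open.
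\end{abstract}

\section{Introduction}

The Hadwiger--Nelson problem asks for the least number $\chi(\R^2)$ of colors in a coloring of the Euclidean plane with no two points of one color at distance 1. The lower bound 5 is due to de Grey \cite{deGrey}, and a recent preprint of OpenAI \cite{openai} gives
\[
6\le \chi(\R^2)\le 7 .
\]

The bound 7 is known only under additional assumptions. For locally finite maps whose boundaries are Jordan arcs, Woodall \cite{woodall} and Townsend \cite{townsend} obtained
\[
6\le\chi_{map}(\R^2)\le 7 .
\]
Thomassen \cite{thomassen} showed that 7 colors are necessary when the regions have diameter less than 1 and regions of one color are more than 1 apart. Voronov \cite{voronov} proved that one of any six closed sets covering the plane contains two points at distance 1. In particular, if a short interval of distances is forbidden, then
\[
\chi_{[1-\varepsilon,1+\varepsilon]}(\R^2)=7 .
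\]

For maps with a single forbidden distance, the strongest result we know of is that of Sokolov and Voronov \cite{SV}:
\[
\chi_{map+fa+3col}(\R^2)=7 .
\]
Here ``fa'' means that each boundary has finitely many points on each unit circle, and ``3col'' means that every vertex where exactly three colors meet has degree 3. They deduce that polygonal maps need 7 colors, and ask whether the two restrictions can be dropped.

In this paper we remove the restriction on the vertices, local finiteness, and the requirement that the boundaries be curves. Arcs of unit circles are allowed, with one exception. In a map, the exception is an arc that is centered at a vertex with at least four colors and separates two of those colors. We have not been able to treat such arcs, so the equality $\chi_{map}(\R^2)=7$ is not proved here.

The plan of the proof comes from \cite{voronov,SV}. One excludes points with four colors, restricts the distances between trichromatic points with equal or disjoint sets of colors, and then finds too many trichromatic points in a unit disc. The arguments given there use the finite structure of a map. We derive each step from a single assumption on a closed cover: the sets of colors at two points at distance 1 are never contained one in the other. A recoloring, given in Section \ref{s:proof}, then turns a violation of this assumption into an arc of the exceptional kind.

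\section{Preliminaries}

Throughout, $\|\cdot\|$ is a strictly convex norm on $\R^2$. The symbols $\chi_{\dots}(\R^2)$ refer to the Euclidean norm, and the subscript lists the conditions imposed on a proper coloring. An arc always has more than one point.

\begin{condition}[``proper'']
No color class $C_i$ contains two points at distance $1$.
\end{condition}

\begin{condition}[baire = ``Baire property'']
Each class $C_i$ differs from some open set $U_i$ by a meager set.
\end{condition}

Borel colorings have this property. So do map-type colorings, since the union of the vertices and boundaries of a locally finite map is nowhere dense.

\begin{defin}
Let closed sets $F_1,\dots,F_k$ cover the plane. The \emph{multicolor} of a point $x$ is $M(x)=\{i: x\in F_i\}$, and its \emph{chromaticity} is $|M(x)|$. Points of chromaticity $3$ are called \emph{trichromatic}. For a coloring with the Baire property, these notions refer to the cover $F_i=\overline{U_i}$.
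\end{defin}

The sets $\overline{U_i}$ do not depend on the choice of the $U_i$, and they cover the plane by Baire's theorem. For a map, $M(x)$ consists of the colors of the regions adjacent to $x$, as in \cite{SV}. We shall use without mention that $M(x')\subseteq M(x)$ for all $x'$ near $x$.

\begin{defin}
An arc of the unit circle with center $u$ is \emph{critical} if all its points have the same multicolor $S$, and
\[
S\subset M(u),\qquad |S|\ge2,\qquad |M(u)\setminus S|\ge2 .
\]
In particular, $u$ has chromaticity at least $4$.
\end{defin}

\begin{condition}[nca = ``no critical arcs'']
The coloring has no critical arc.
\end{condition}

We write $\omega(x)$, $D(x)$ and $\cD(x)$ for the unit circle, the open unit disc and the closed unit disc with center $x$. In a strictly convex norm, two distinct unit circles have at most two common points \cite[Proposition 14]{MSW}. This and strict convexity give the following facts.

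\begin{observation}\label{o:circles}
If $0<\|x-z\|<2$, then $\omega(x)$ and $\omega(z)$ have exactly two common points. They divide $\omega(x)$ into an open arc in $D(z)$ and an open arc outside $\cD(z)$, and we say that the circles \emph{cross} at each of them. The two points have sum $x+z$, lie on opposite sides of the line $xz$, and depend continuously on $x,z$. If $\|x-z\|=2$, then $\cD(x)\cap\cD(z)$ consists of the midpoint of $xz$.
\end{observation}

\begin{observation}\label{o:hex}
For $x\in\omega(u)$, let $\rho(x)$ be the point of $\omega(u)\cap\omega(x)$ to the left of the directed line $ux$. Then $\rho^2(x)=u+\rho(x)-x$ and $\rho^3(x)=2u-x$. Hence there is a counterclockwise parametrization $\gamma:\R/6\Z\to\omega(u)$ with $\rho(\gamma(t))=\gamma(t+1)$. The number $\|\gamma(s)-\gamma(t)\|$ is less than, equal to, or greater than $1$ exactly when the distance between $s$ and $t$ in $\R/6\Z$ is.
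\end{observation}

For the Euclidean norm, $\rho$ is the rotation by $\pi/3$.

\section{Main result}

\begin{theorem}\label{t:main}
For any strictly convex norm, every proper $6$-coloring of the plane with the Baire property has a critical arc. In particular,
\[
\chi_{baire+nca}(\R^2)=7 .
\]
\end{theorem}

For maps this takes the following form. ``Cubic'' means that all vertices have degree 3.

\begin{corollary}\label{c:maps}
In a proper map-type $6$-coloring there is a vertex $u$ of chromaticity at least $4$, and a boundary between two colors of $M(u)$ that contains an arc of $\omega(u)$. Consequently,
\[
\chi_{map+fa}(\R^2)=\chi_{map+cubic}(\R^2)=7 .
\]
\end{corollary}

The next theorem strengthens Voronov's theorem on closed covers of the plane.

\begin{theorem}\label{t:closed}
For any strictly convex norm, if six closed sets cover the plane, then one of them contains an arc of a unit circle together with its center.
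\end{theorem}

\begin{corollary}\label{c:any}
In every proper $6$-coloring of the plane, with arbitrary color classes, the topological boundary of some class contains an arc of a unit circle.
\end{corollary}

All these statements will be derived from one lemma.

\begin{defin}
A cover of the plane by closed sets $F_1,\dots,F_6$ is \emph{admissible} if $F_i\subseteq\overline{W_i}$ for some open sets $W_i$, none of which contains two points at distance $1$. A \emph{nested pair} is a pair of points $x,y$ with $\|x-y\|=1$ and $M(y)\subseteq M(x)$.
\end{defin}

\begin{lemma}\label{l:key}
Every admissible cover has a nested pair.
\end{lemma}

\section{Simple properties of admissible covers}\label{s:simple}

The first two propositions hold for every admissible cover. The first is a form of the exclusion principle of \cite{SV}, written in the notation of \cite{openai}. For $K\subseteq\R^2$ put
\[
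\Delta(K)=\{z:\ \|z-p\|<1<\|z-q\|\ \text{ for some } p,q\in K\}.
\]

\begin{proposition}\label{p:delta}
If $K\subseteq F_i$ is connected, then $\Delta(K)$ is disjoint from $\overline{W_i}$, and hence from $F_i$. In particular, $K$ has diameter at most $1$. Moreover, let $x\in K$ and $\|x-y\|=1$.
\begin{itemize}
\item[(a)] If $K$ has a point outside $\cD(y)$, then near $y$ the set $\overline{W_i}$ has no points in $D(x)$.
\item[(b)] If $K$ has a point in $D(y)$, then near $y$ the set $\overline{W_i}$ has no points outside $\cD(x)$.
\end{itemize}
\end{proposition}

\begin{proof}
No point of $W_i$ is at distance 1 from a point of $\overline{W_i}$, since a small translation would move both points into $W_i$. By connectedness, every point of $\Delta(K)$ is at distance 1 from a point of $K$. So the open set $\Delta(K)$ misses $W_i$, and therefore misses its closure. If $p,q\in K$ and $\|p-q\|>1$, then $p\in\Delta(K)\cap F_i$, which is impossible. The points excluded in (a) and (b) belong to $\Delta(K)$.
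\end{proof}

\begin{proposition}\label{p:two}
Let $K,L\subseteq F_i$ be connected. There are no points $x,x'\in K$ and $y,y'\in L$ with $\|x-y\|<1<\|x'-y'\|$.
\end{proposition}

\begin{proof}
Suppose that there are. Since $y\notin\Delta(K)$ and $x'\notin\Delta(L)$, we have $\|x'-y\|=1$. Thus $x'\ne x$ and $y\ne y'$, so the connected sets $K$ and $L$ have no isolated points. The two strict inequalities persist when $x'$ is moved slightly within $K$ and $y$ is moved slightly within $L$. Then the equality $\|x'-y\|=1$ persists as well. We obtain two distinct unit circles with infinitely many common points, a contradiction.
\end{proof}

\emph{From here to the end of Section \ref{s:disc} we assume that an admissible cover without nested pairs is given.} Thus every point of $\omega(x)$ has a color that does not belong to $M(x)$.

\begin{proposition}\label{p:cross}
Suppose that $\omega(x)$ and $\omega(z)$ cross at $y$, and that $M(y)\subseteq M(x)\cup M(z)$. Then $M(y)\setminus M(x)$ and $M(y)\setminus M(z)$ are disjoint, and each has at least two elements.
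\end{proposition}

\begin{proof}
The sets are disjoint by the inclusion, and nonempty because there are no nested pairs. If $M(y)\setminus M(x)=\{i\}$, then a short arc $K$ of $\omega(x)$ around $y$ lies in $F_i$. Also $i\in M(z)$, and $z\in\Delta(K)$ because the circles cross. This contradicts Proposition \ref{p:delta}. The other set is treated in the same way.
\end{proof}

\section{Limitations on chromaticity}

For maps with condition fa, the next lemma is proved in \cite{SV}.

\begin{lemma}\label{l:three}
Every point has chromaticity at most $3$.
\end{lemma}

\begin{proof}
Write $N(x)=\{1,\dots,6\}\setminus M(x)$. The circle $\omega(u)$ is covered by the sets $F_i$ with $i\in N(u)$. It has diameter 2, so it does not lie in one of them. Hence $|N(u)|\ge2$, and we have to exclude equality.

\emph{Claim.} Let $u,x,y$ be at pairwise distances 1, with $|N(u)|=2$ and $N(u)\subseteq M(x)$. Then $N(u),N(x),N(y)$ are disjoint two-element sets.

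Indeed, $M(u)\cup M(x)$ contains all six colors. Proposition \ref{p:cross} at $y$ gives $N(u)\subseteq M(y)$ and $|M(y)\cap N(x)|\ge2$. Now we may exchange $x$ and $y$, so $|M(x)\cap N(y)|\ge2$. These two intersections are disjoint subsets of the four-element set $M(u)$, so they partition it into pairs. Since $N(x),N(y)\subseteq M(u)$, the pairs are $N(x)$ and $N(y)$. This proves the claim.

Suppose that $N(u)=\{5,6\}$, and let $E=\omega(u)\setminus F_5$. Then $E\neq\emptyset$ and $\overline E\subseteq F_6$, so $\overline E\ne\omega(u)$. Let $J$ be a component of $\omega(u)\setminus\overline E$, and let $x$ be an endpoint of this arc. Then $J\cup\{x\}\subseteq F_5$ and $x\in\overline E\setminus E$. In particular, $x\in F_5\cap F_6$, and $x$ is a limit of other points of $\omega(u)\cap F_6$.

Put $y=\rho(x)$, $z=x+y-u$ and $v=2x-u$. The triangles $uxy$, $xyz$ and $xzv$ have all sides equal to 1. Applying the claim to $u,x,y$ and then to $x,y,z$, we get $N(z)=\{5,6\}$. Hence $\omega(z)\subseteq F_5\cup F_6$.

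Since $\|u-v\|=2$, the set $\omega(u)\setminus\{x\}$ lies outside $\cD(v)$. By Proposition \ref{p:delta}(a) for $J\cup\{x\}$, near $v$ there are no points of $F_5$ in $D(x)$. Therefore a short closed arc of $\omega(z)$ that starts at $v$ and enters $D(x)$ lies in $F_6$. By Proposition \ref{p:delta}(b) for this arc, near $x$ there are no points of $F_6$ outside $\cD(v)$. This contradicts the choice of $x$.
\end{proof}

\begin{corollary}\label{c:cross}
If $\omega(x)$ and $\omega(z)$ cross at $y$, then $M(y)\not\subseteq M(x)\cup M(z)$. In particular, trichromatic points with disjoint multicolors are at distance at least $2$.
\end{corollary}

\begin{proof}
Otherwise Proposition \ref{p:cross} gives $|M(y)|\ge4$.
\end{proof}

We also need the existence of trichromatic points, a standard fact (compare \cite{voronov}). Here and in Section \ref{s:disc} we use that a bounded sequence of compact connected sets has a subsequence converging in the Hausdorff metric, and that the limit is connected.

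\begin{proposition}\label{p:exists}
There is a trichromatic point.
\end{proposition}

\begin{proof}
Suppose not. Take a parallelogram whose opposite sides are more than 1 apart. Subdivide it by a fine triangular grid, and label each vertex by an element of its multicolor. By compactness, if the grid is fine enough, no triangle has three distinct labels. Then every triangle has an even number of edges whose ends have distinct labels. So the vertices can be split into two classes in such a way that exactly these edges join different classes.

By the Hex theorem \cite{gale}, one of the classes contains a path joining two opposite sides. All its vertices have the same label. Refining the grid and passing to a limit, we get a connected subset of some $F_i$ of diameter greater than 1. This contradicts Proposition \ref{p:delta}.
\end{proof}

\section{Two trichromatic points with the same multicolor}

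In this section and the next, the centers of the circles have multicolor $\{4,5,6\}$. The results apply to other triples after renaming the colors. Following \cite{SV}, we call
\[
m(x)=M(x)\cap\{1,2,3\}
\]
the \emph{pseudo-color} of $x$.

\begin{proposition}\label{p:pseudo}
Let $M(u)=M(v)=\{4,5,6\}$ and $\|u-v\|\le2$, where $u=v$ is allowed. Put $\Omega=\omega(u)\cup\omega(v)$. Then $1\le|m(x)|\le2$ for $x\in\Omega$, and $m(x)\ne m(y)$ for all $x,y\in\Omega$ at distance $1$.
\end{proposition}

\begin{proof}
We have $m(x)\ne\emptyset$ since there are no nested pairs, and $m(x)\ne\{1,2,3\}$ by Corollary \ref{c:cross}.

Let $x\in\omega(a)$ and $y\in\omega(b)$ with $a,b\in\{u,v\}$. Suppose that $\|x-y\|=1$ and $m(x)=m(y)$. Then $y\neq a$ and $M(x)\subseteq M(a)\cup M(y)$. By Corollary \ref{c:cross}, the circles $\omega(a)$ and $\omega(y)$ do not cross at $x$. So $\|a-y\|=2$, and $x$ is the midpoint of $ay$. Similarly, $y$ is the midpoint of $xb$. But then $\|a-b\|=3$.
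\end{proof}

The next lemma is a version of Voronov's theorem on the ``bicycle'' \cite{voronov}, and the motion used in the proof is his. We shall need the endpoint 2 of the interval.

\begin{lemma}\label{l:bicycle}
The distance between two trichromatic points with the same multicolor does not belong to $[1,2]$.
\end{lemma}

\begin{proof}
Distance 1 would give a nested pair. Suppose that $M(u)=M(v)=\{4,5,6\}$ and $1<\|u-v\|\le2$. Let $\Omega=\omega(u)\cup\omega(v)$.

For $i=1,2,3$ put $\psi_i(x)=\max\{0,\varepsilon-\dist(x,F_i)\}$, and let $m_\varepsilon(x)=\{i:\psi_i(x)>0\}\supseteq m(x)$. By Proposition \ref{p:pseudo} and compactness, for small $\varepsilon>0$ we have $1\le|m_\varepsilon(x)|\le2$ on $\Omega$, and $|m_\varepsilon(x)\cap m_\varepsilon(y)|\le1$ for all $x,y\in\Omega$ at distance 1. For such $x,y$ the sets $m_\varepsilon(x)$ and $m_\varepsilon(y)$ are distinct, since otherwise they would be a singleton equal to both $m(x)$ and $m(y)$. The vector $(\psi_1,\psi_2,\psi_3)/(\psi_1+\psi_2+\psi_3)$ lies on the boundary of a triangle. Identifying this boundary with $\R/\Z$, we obtain a continuous map
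\[
f:\Omega\to\R/\Z,\qquad f(x)\ne f(y)\ \text{ whenever }\ \|x-y\|=1 .
\]

Take $p\in\omega(u)\cap\omega(v)$. Parametrize $\omega(v)$ as in Observation \ref{o:hex} with $\gamma(0)=p$, and let $g:\R\to\R$ be a continuous lift of $f\circ\gamma$. The difference $g(s+1)-g(s)$ is never an integer. So there is an integer $k$ such that
\begin{equation}\label{e:band}
k<g(s+1)-g(s)<k+1\quad\text{for all } s .
\end{equation}

The circle $\omega(u)$ has a point at distance $\|u-v\|+1>2$ from $v$. Hence a point $x(t)$, $0\le t\le1$, can move along $\omega(u)$ from $x(0)=p$, staying outside $D(v)$, until its distance from $v$ first equals 2 at $t=1$. Write the common points of $\omega(x(t))$ and $\omega(v)$ as $\gamma(\eta(t))$ and $\gamma(\zeta(t))$, where $\eta,\zeta$ are continuous real functions with $\eta(0)=-1$ and $\zeta(0)=1$. These points are distinct for $t<1$ and coincide for $t=1$. They are never antipodal, since their sum is $v+x(t)\ne2v$. Thus $0<\zeta(t)-\eta(t)<3$ for $t<1$, and so $\zeta(1)=\eta(1)$.

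Let $\xi(t)$ be the continuous lift of $f(x(t))$ with $\xi(0)=g(0)$. The functions $g(\eta(t))-\xi(t)$ and $g(\zeta(t))-\xi(t)$ take no integer values and agree at $t=1$. So their initial values $g(-1)-g(0)$ and $g(1)-g(0)$ lie between the same consecutive integers. By \eqref{e:band}, the interval $(k,k+1)$ then contains both $g(-1)-g(0)$ and $g(0)-g(-1)$. This is impossible.
\end{proof}

\section{The circle and the disc centered at a trichromatic point}\label{s:disc}

Fix a point $u$ with $M(u)=\{4,5,6\}$. Put $\omega=\omega(u)$, and let $\rho,\gamma$ be as in Observation \ref{o:hex}. The aim of this section is the following statement.

\begin{lemma}\label{l:disc}
\begin{itemize}
\item[(a)] For all distinct $a,b\in\{1,2,3\}$ and every $j\in\{4,5,6\}$, the disc $\cD(u)$ contains a point of multicolor $\{a,b,j\}$.
\item[(b)] For some $i\ne j$, a connected subset of $F_i\cap F_j$ contains two trichromatic points with different multicolors.
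\end{itemize}
\end{lemma}

\subsection{Coloring the circle}

First we exclude colorings of $\omega$ in which $\rho$ permutes the three colors cyclically. The simplest of them consists of six arcs, and is excluded in \cite{SV} by means of condition fa.

\begin{proposition}\label{p:frozen}
There are no closed sets $L_i\subseteq F_i\cap\omega$, $i=1,2,3$, that cover $\omega$ and satisfy $\rho(L_1)=L_2$, $\rho(L_2)=L_3$, $\rho(L_3)=L_1$.
\end{proposition}

\begin{proof}
Suppose that such sets exist. Write $[k]$ for the element of $\{1,2,3\}$ congruent to $k$ modulo 3. One of the $L_i$, and hence each of them, has nonempty interior in $\omega$. Also $L_1\ne\omega$. Let $x_1$ be the counterclockwise end of a component of the interior of $L_1$. It is not an interior point of $L_1$, so $x_1\in L_{[1+\sigma]}$ for some $\sigma\in\{1,-1\}$. Put $x_k=\rho^{k-1}(x_1)$, with indices modulo 6. By Proposition \ref{p:pseudo},
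\[
m(x_k)=\{[k],[k+\sigma]\}.
\]
Moreover, a short closed arc $J_k\subset\omega$ going clockwise from $x_k$ lies in $F_{[k]}$.

The circles $\omega(x_{k-1})$ and $\omega(x_{k+1})$ cross at $x_k$ and at $u$, and $m(x_{k-1})\cup m(x_{k+1})=\{1,2,3\}$. By Corollary \ref{c:cross}, the point $x_k$ has a color $j_k\in\{4,5,6\}$ that is absent at $x_{k\pm1}$. By Lemma \ref{l:three}, $M(x_k)=m(x_k)\cup\{j_k\}$. Since $\|x_k-x_{k+3}\|=2$, Lemma \ref{l:bicycle} gives $j_k\ne j_{k+3}$. Thus $\{j_1,j_3,j_5\}$ and $\{j_2,j_4,j_6\}$ are disjoint, and one of these sets consists of a single color $j$.

Consider the circle $\omega(x_{k-\sigma})$. Its center has color $[k]$, so its points near $x_k$ lie in $F_{[k+\sigma]}\cup F_{j_k}$. This circle passes through $x_k$, $u$ and $x_{k-2\sigma}$. The disc $D(u)$ cuts from it the arc between $x_k$ and $x_{k-2\sigma}$ that contains $u$. The disc $D(x_{k+\sigma})$ cuts from it the arc between $x_k$ and $u$ that does not contain $x_{k-2\sigma}$. Hence, of the two short arcs of this circle leaving $x_k$, the \emph{inner} one runs inside both discs, and the \emph{outer} one runs outside their closures. We now apply Proposition \ref{p:delta} twice in each of two cases.

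\begin{itemize}
\item Let $\sigma=1$. The arc $J_{k+1}$ enters $D(x_k)$, so near $x_k$ there are no points of $F_{[k+1]}$ outside $\cD(x_{k+1})$. Therefore the outer arc lies in $F_{j_k}$. It follows that near $u$ the set $W_{j_k}$ has no points in $D(x_k)$.

\item Let $\sigma=-1$. The arc $J_{k-1}$ leaves $\cD(x_k)$, so near $x_k$ there are no points of $F_{[k-1]}$ in $D(x_{k-1})$. Therefore the inner arc lies in $F_{j_k}$. It follows that near $u$ the set $W_{j_k}$ has no points outside $\cD(x_k)$, and in particular none in $D(x_{k+3})$.
\end{itemize}

In both cases, near $u$ the set $W_j$ misses three discs $D(x_k)$ with indices of the same parity. By strict convexity, $D(x_k)$ contains the parallelogram $ux_{k-1}x_kx_{k+1}$ except for the vertices $u$ and $x_{k\pm1}$. So the three discs cover a punctured neighborhood of $u$. As $W_j$ is open, $u\notin\overline{W_j}$. This contradicts $j\in M(u)$.
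\end{proof}

Let $G_i$ be the interior of $F_i\cap\omega$ in $\omega$, for $i=1,2,3$. The union of the $G_i$ is open and dense in $\omega$. By Baire's theorem we can shift the parameter so that $\gamma(t)$ belongs to this union for every dyadic rational $t\in\R/6\Z$. For each such $t$ fix a \emph{label} $\lambda(t)\in\{1,2,3\}$ with $\gamma(t)\in G_{\lambda(t)}$.

Proposition \ref{p:delta}, applied to a short arc around $\gamma(t)$, gives $\lambda(t+1)\ne\lambda(t)$. Moreover,
\begin{equation}\label{e:both}
\lambda(t+1)-\lambda(t)\ \text{ takes both nonzero values modulo } 3 .
\end{equation}
Otherwise the closures of the sets $\gamma(\lambda^{-1}(i))$ would contradict Proposition \ref{p:frozen}, possibly after exchanging the names of colors 2 and 3.

Let $h=2^{-n}$, and consider the inscribed polygon $\Pi_n$ with vertices $\gamma(t)$, $t\in h\Z/6\Z$. Proposition \ref{p:pseudo} has the following consequence.

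\begin{observation}\label{o:limit}
Suppose that, along a sequence $n\to\infty$, two sides of $\Pi_n$ carry the same pair of distinct labels and converge to points $x$ and $y$. Then $\|x-y\|\ne1$.
\end{observation}

For $t\in h\Z/6\Z$ put
\[
s(t)=\begin{cases}
1,&\text{if }\lambda(t)=1,\ \lambda(t+h)=2,\\
-1,&\text{if }\lambda(t)=2,\ \lambda(t+h)=1,\\
0,&\text{otherwise},
\end{cases}
\]
and let $P=\{t:s(t)\ne0\}$. Call two parameters \emph{close} if their distance in $\R/6\Z$ is less than 1. For $r\in P$, let $B(r)$ be the set of elements of $P$ close to $r$.

\begin{proposition}\label{p:third}
For every sufficiently large $n$ there is an odd integer $q$ such that
\[
\sum_{t\in P}s(t)=3q,\qquad \sum_{t\in B(r)}s(t)=q\quad\text{for all } r\in P .
\]
\end{proposition}

\begin{proof}
By Observation \ref{o:limit}, for large $n$ the sides starting at $t$ and at $t+1$ never carry the same pair of distinct labels.

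Choose $g:h\Z\to\Z$ with $g(t)\equiv\lambda(t)\pmod3$ and $|g(t+h)-g(t)|\le1$. The difference $g(t+1)-g(t)$ is not divisible by 3, and it changes by at most 2 when $t$ increases by $h$. It can jump over a multiple of 3 only if $\lambda(t+h)=\lambda(t+1)$ and $\lambda(t+1+h)=\lambda(t)$, which has just been excluded. So, for some integer $k$,
\[
g(t+1)-g(t)\in\{3k+1,\,3k+2\}\quad\text{for all } t .
\]
By \eqref{e:both}, both values occur when $n$ is large. The number $g(t+6)-g(t)$ does not depend on $t$ and is divisible by 3. It lies strictly between $18k+6$ and $18k+12$, so it equals $18k+9$. Put $q=2k+1$.

Let $\nu(t)=\lfloor (g(t)-2)/3\rfloor$. Then
\[
s(t)=\nu(t+h)-\nu(t),\qquad \nu(t+6)-\nu(t)=3q,
\]
which gives the first equality. Also $\nu(t+1)-\nu(t)\in\{k,k+1\}$ for all $t$.

Let $r\in P$. Then $s(r\pm1)=0$, so the second sum equals $\nu(r+1)-\nu(r-1)$. Replacing $r$ by $r+h$ changes $\nu(r+1)-\nu(r)$ by $-s(r)$, and changes $\nu(r)-\nu(r-1)$ by $s(r)$. Both differences stay in $\{k,k+1\}$. Hence one of them is $k$ and the other is $k+1$, and their sum is $q$.
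\end{proof}

\subsection{Trichromatic points in the disc}

Triangulate $\Pi_n$ with no new vertices on its boundary, so that the diameters of the triangles tend to zero uniformly as $n\to\infty$. For example, cut it along the segments from $u$ to its vertices and along $2^n$ equally spaced homothetic copies of its boundary, and split each trapezoid in two. Keep the labels on the boundary, and label each interior vertex by an element of its multicolor.

We follow paths as in the proof of Sperner's lemma. For $a\ne b$, an \emph{$ab$-edge} is an edge with labels $a$ and $b$. A triangle has exactly one $ab$-edge if it has three distinct labels $a,b,j$, in which case we call it an \emph{$abj$-triangle}. Any other triangle has zero or two $ab$-edges. Linking the $ab$-edges that share a triangle, we split them into \emph{$ab$-chains}. Each end of a non-closed chain is a side of $\Pi_n$ or an $abj$-triangle.

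As $n\to\infty$, any sequence of $ab$-chains has a subsequence converging to a connected subset of $F_a\cap F_b\cap\cD(u)$. By Lemma \ref{l:three}, any limit of $abj$-triangles is a point of $\cD(u)$ with multicolor exactly $\{a,b,j\}$. In particular, by Corollary \ref{c:cross} there are no $123$-triangles for large $n$.

We identify $t\in P$ with the side of $\Pi_n$ starting at $\gamma(t)$. These are the $12$-edges on the boundary.

\begin{proposition}\label{p:chains}
For all sufficiently large $n$ and all $t,t'\in P$ the following holds.
\begin{itemize}
\item[(a)] If $t,t'$ are the two ends of a $12$-chain, then $s(t)+s(t')=0$, and each set $B(r)$ contains both of them or neither.
\item[(b)] If the $12$-chains starting at $t$ and $t'$ end in $12j$-triangles with the same $j$, then $t$ and $t'$ are close.
\end{itemize}
\end{proposition}

\begin{proof}
(a) As one walks through the triangles of the chain, label 1 stays on the same side. This gives $s(t')=-s(t)$. Suppose that for infinitely many $n$ some $r\in P$ is close to $t$ but not to $t'$. Pass to a subsequence along which the chains converge to a connected set $K\subseteq F_1$, and $\gamma(t),\gamma(t'),\gamma(r)$ converge to $x,x',z$. Then $\|z-x\|\le1\le\|z-x'\|$, and both inequalities are strict by Observation \ref{o:limit}. So $z\in\Delta(K)\cap F_1$, contrary to Proposition \ref{p:delta}.

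(b) Suppose that this fails for infinitely many $n$. In the limit we get connected sets $K,L\subseteq F_1\cap\cD(u)$. By Observation \ref{o:limit}, the limits of $\gamma(t)$ and $\gamma(t')$ are points of $K$ and $L$ at distance greater than 1. The limits of the two triangles are points of $K$ and $L$ with multicolor $\{1,2,j\}$. Their distance is at most 2, hence less than 1 by Lemma \ref{l:bicycle}. This contradicts Proposition \ref{p:two}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:disc}]
(a) By symmetry we may take $\{a,b\}=\{1,2\}$. Let $n$ be large. Let $P_j$ consist of those $t\in P$ whose chain ends in a $12j$-triangle, and put $P'=P_4\cup P_5\cup P_6$. The other elements of $P$ are joined in pairs by chains. By Propositions \ref{p:third} and \ref{p:chains}(a),
\begin{equation}\label{e:sums}
\sum_{t\in P'}s(t)=3q,\qquad \sum_{t\in B(r)\cap P'}s(t)=q\quad (r\in P').
\end{equation}
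It suffices to show that each $P_j$ is nonempty, and then to pass to the limit.

Suppose, say, that $P_6=\emptyset$. We show that $P'$ is a disjoint union of at most two sets of the form $B(r)\cap P'$ with $r\in P'$. Since $q\ne0$, this contradicts \eqref{e:sums}.

By Proposition \ref{p:chains}(b), any two elements of $P_4$ are close, and so are any two elements of $P_5$. If no element of $P_4$ is close to an element of $P_5$, then each of $P_4,P_5$ is empty or has the required form.

Otherwise $P_4$ and $P_5$ lie in two intervals of length less than 1 that are less than 1 apart. So $P'$ lies in an interval of length less than 3, on which the distance of $\R/6\Z$ is the usual one. Let $r,r'$ be the first and last elements of $P'$ in this interval. If some $t\in P'$ is close to both, then $P'\subseteq B(t)$. If not, then $B(r)\cap P'$ and $B(r')\cap P'$ are disjoint. In that case $r$ and $r'$ are not close, so one is in $P_4$ and the other is in $P_5$. Hence these two sets cover $P'$, as required.

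(b) Since $3q$ is odd, so is $|P|$. Each non-closed $12$-chain has two ends, so the total number of $12j$-triangles with $j\in\{4,5,6\}$ is odd. Fix $j$ for which their number is odd. There are no $1j$-edges on the boundary. Hence the $1j$-chains join in pairs all triangles with three distinct labels that include 1 and $j$. So some $1j$-chain joins a $12j$-triangle to a triangle with labels $1,j,l$, where $l\notin\{1,2,j\}$. Passing to the limit along a subsequence with $j$ and $l$ fixed, we get the required subset of $F_1\cap F_j$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

\begin{proof}[Proof of Lemma \ref{l:key}]
Suppose that an admissible cover has no nested pair. By Proposition \ref{p:exists} and Lemma \ref{l:disc}(b), after renaming the colors, there is a connected set $K\subseteq F_4\cap F_5$ containing points $x,y$ with
\[
M(x)=\{4,5,6\},\qquad M(y)=\{1,4,5\}.
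\]
By Proposition \ref{p:delta}, $\|x-y\|\le1$. Lemma \ref{l:disc}(a), applied at $x$, gives a point $z\in\cD(x)$ with $M(z)=\{2,3,6\}$. By Corollary \ref{c:cross}, $\|y-z\|\ge2$. Hence $\|y-z\|=2$, and $x$ is the midpoint of $yz$.

Take $p\in\omega(z)$ near $x$, with $p\ne x$. Then $\|p-x\|<1<\|p-y\|$, so $p\in\Delta(K)$ and $4,5\notin M(p)$. Since $M(p)\subseteq M(x)$, we get $M(p)=\{6\}\subseteq M(z)$. Thus $z,p$ is a nested pair, a contradiction.
\end{proof}

A nested pair need not involve a point of chromaticity 4. To find a critical arc, we first let each color spread wherever there is room for it.

\begin{lemma}\label{l:open}
Let $U_1,\dots,U_6$ be open sets with dense union, none of which contains two points at distance $1$. Then the cover $F_i=\overline{U_i}$ has a critical arc.
\end{lemma}

\begin{proof}
This cover is admissible, so Proposition \ref{p:delta} applies to it. Define continuous functions
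\[
a_i(x)=\min\{1,\dist(x,F_i)\},\qquad b_i(x)=\min_{y\in\omega(x)}a_i(y),
\]
\[
\varphi_i=b_i-2a_i,\qquad \Phi=\max_i\varphi_i .
\]
On $F_i$ we have $\varphi_i=b_i\ge0$, so $\Phi\ge0$ everywhere. If $\|x-y\|=1$, then
\begin{equation}\label{e:ab}
b_i(x)\le a_i(y),\qquad b_i(y)\le a_i(x).
\end{equation}

By \eqref{e:ab}, the open set $W_i=\{b_i>a_i\}$ contains no two points at distance 1. It contains $U_i$, because $\omega(x)\cap F_i=\emptyset$ for $x\in U_i$. The closed sets $F_i'=\{\varphi_i=\Phi\}$ cover the plane. On $F_i'$ we have $b_i\ge2a_i$, so
\[
F_i'\subseteq F_i\cup W_i\subseteq\overline{W_i}.
\]
Thus the new cover is admissible. Denote its multicolors by $M'$. Lemma \ref{l:key} gives points $u,y$ at distance 1 with $M'(y)\subseteq M'(u)$.

For each $i\in M'(y)$, it follows from \eqref{e:ab} that
\[
0\le\Phi(u)+\Phi(y)=\varphi_i(u)+\varphi_i(y)\le-a_i(u)-a_i(y).
\]
Hence $\Phi(u)=\Phi(y)=0$ and $M'(y)\subseteq M(u)$. From $\Phi(y)=0$ we get $M(y)\subseteq M'(y)$, and so $M(y)\subseteq M(u)$. From $\Phi(u)=0$ we get $b_i(u)=0$ for $i\in M(u)$, that is,
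\begin{equation}\label{e:touch}
\omega(u)\cap F_i\ne\emptyset\quad\text{for every } i\in M(u).
\end{equation}

Among the multicolors of points of $\omega(u)$ that are contained in $M(u)$, choose a minimal one, $S$. By minimality, the multicolor equals $S$ on some open arc $I\subset\omega(u)$. We check that $I$ is critical.

If $S=\{i\}$, then a small disc $K$ around a point of $I$ lies in $F_i$, and $u\in\Delta(K)\cap F_i$. This is impossible, so $|S|\ge2$.

Let $p\in I$, and let $z\in\omega(p)$ be near $u$, with $z\ne u$. The circles $\omega(z)$ and $\omega(u)$ cross at $p$, so $z\in\Delta(I)$. By Proposition \ref{p:delta}, $M(z)\subseteq M(u)\setminus S$. In particular, $M(u)\setminus S$ is nonempty. Suppose that it consists of one color $l$. Then for every $p\in I$ a short arc $K_p$ of $\omega(p)$ around $u$ lies in $F_l$. By \eqref{e:touch} there is a point $v\in\omega(u)\cap F_l$. Choose $p\in I$ different from $v$ and $2u-v$. Then $\omega(p)$ and $\omega(v)$ cross at $u$, so $v\in\Delta(K_p)\cap F_l$, a contradiction. Hence $|M(u)\setminus S|\ge2$.
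\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $U_i$ be open sets that differ from the classes $C_i$ by meager sets. Their union is dense. Suppose that $U_i\cap(U_i-e)\neq\emptyset$ for a unit vector $e$. Then $x,x+e\in C_i$ for all $x$ in this open set outside a meager set, and the coloring is not proper. So no $U_i$ contains two points at distance 1, and Lemma \ref{l:open} gives a critical arc. The usual hexagonal 7-coloring has no point of chromaticity 4 or more, which gives the upper bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:maps}]
The center of a critical arc has chromaticity at least 4, so it is a vertex of degree at least 4. The arc itself misses all regions. By local finiteness it has a subarc lying in a single boundary, and the two colors of this boundary form the set $S$. Thus the map neither is cubic nor satisfies condition fa. The hexagonal 7-coloring has both properties.
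\end{proof}

\begin{proof}[Proof of Theorem \ref{t:closed}]
Let $U_i$ be the interiors of the six closed sets. Their union is dense. If some $U_i$ contains points $u,y$ at distance 1, then it also contains an arc of $\omega(u)$ around $y$. Otherwise Lemma \ref{l:open} gives a critical arc. For any $i\in S$, this arc and its center lie in $\overline{U_i}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:any}]
By Theorem \ref{t:closed}, some $\overline{C_i}$ contains a point $u$ and an arc $I\subset\omega(u)$. If a point $y\in I$ were interior to $C_i$, a small translation would move both $u$ and $y$ into $C_i$. Hence $I\subseteq\partial C_i$.
\end{proof}

\section{Conclusion}

Strict convexity cannot be omitted from Theorem \ref{t:main}. If the unit disc is a regular hexagon, then the tiling by hexagons of half its size has a proper 4-coloring \cite{chilakamarri}, and this is a cubic map.

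By Corollary \ref{c:maps}, what remains of the question of Sokolov and Voronov is the following.

\begin{question}
Can a proper map-type $6$-coloring of the Euclidean plane contain a critical arc?
\end{question}

A negative answer is equivalent to $\chi_{map}(\R^2)=7$. Our method does not give it: the proof of Lemma \ref{l:three} needs the circle about a point of chromaticity 4 to be covered by the two remaining colors, and this fails along a critical arc. Configurations of this kind may really matter. Sirgedas \cite{sirgedas} uses vertices of degree 4 and arcs of unit radius to color large spheres with 7 colors, whereas 8 are needed under Thomassen's conditions \cite{agoston}.

By \cite{openai}, a proper $k$-coloring of the Euclidean plane exists if and only if there is a measurable $k$-coloring in which almost no unit pair is monochromatic. An analogue for category would make Theorem \ref{t:main} applicable to the unrestricted problem.

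\begin{question}
Is it true that $\chi_{baire}(\R^2)=\chi(\R^2)$?
\end{question}

\end{document}
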